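\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathcal{A}}
\allowdisplaybreaks

\title{A Short Proof of the Fluctuation Limits for\\
Evolving Two-Dimensional Young Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
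\noindent
We give a short proof of the non-equilibrium fluctuation theorems of Funaki,
Sasada, Sauer and Xie for the dynamics of two-dimensional Young diagrams. One
argument covers the uniform and the restricted uniform statistics. The noise is
identified by comparing the equation of the microscopic height with its
hydrodynamic limit. No discrete heat kernel, replacement lemma or martingale
problem is used, and the initial fluctuations are only assumed to converge and to
have bounded second moments.
\end{abstract}

\section{Introduction}

Funaki and Sasada \cite{FS} constructed dynamics of Young diagrams for the uniform
statistics (U-case) and the restricted uniform statistics (RU-case), and found
their hydrodynamic limits. Funaki, Sasada, Sauer and Xie \cite{FSSX} then proved
that the height fluctuations around these limits converge, in spaces of functions,
to solutions of linear stochastic partial differential equations (SPDEs). The
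purpose of this paper is to give a simpler proof of their three main theorems.

Both dynamics are weakly asymmetric exclusion processes in suitable coordinates.
Such processes are linearized by the microscopic Hopf-Cole transformation of
G\"artner \cite{G}. Their density fluctuations on $\Z$ were obtained, as
distributions, in \cite{DPS} and \cite{DG}. The proof in \cite{FSSX} adapts the
method of Bertini and Giacomin \cite{BG} to reach a function space. It uses
exponential moments of the particle number, estimates of the discrete heat kernel,
a rate of convergence for a difference scheme, and the Aldous-Kurtz criterion. It
then takes the limit of the quadratic variation by a result of \cite{FS} and solves
a martingale problem. The later work \cite{GLM} on an interval with reservoirs also
rests on moment bounds and on semi-discrete fundamental solutions. For equilibrium
fluctuations of a closely related model, see \cite{L}.

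We keep G\"artner's transformation, and the reflection at the boundary used in
\cite{FSSX}. The rest is shortened by three observations.
\begin{enumerate}
\item The strength of the noise is the density of corners of the diagram. This
density is also the only nonlinear term in the equation of the microscopic height.
Hence the law of large numbers for the height already determines its limit (Lemma
\ref{lem:corner}). The same equation bounds the height from above, so that a
stopping time replaces the moment estimates (Lemma \ref{lem:tau}).
\item Heights are Lipschitz. For this reason the transformed process satisfies
Duhamel's formula for the \emph{continuum} heat kernel, with a pathwise error
$O(N^{-1}\log N)$, well below the size $N^{-1/2}$ of the fluctuations (Lemma
\ref{lem:duhamel}).
\item After stopping, a single exponential martingale gives both the tightness and
the Gaussian limit (Lemmas \ref{lem:moment} and \ref{lem:clt}).
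\end{enumerate}
We do not know an earlier use of the identification in (1). The martingale in (3)
is a classical tool, see \cite{JS}. Interpolating before applying Kolmogorov's
criterion follows \cite{BG} and \cite{FSSX}. The passage from the rotated diagram
to the original one is the inversion argument of Vervaat \cite{V}.

One clause of \cite{FSSX} needs a correction. In the U-case, their definition of a
solution includes membership in a weighted space $\tilde L^2_e$. This membership is
not verified there, and it can fail at time $0$ under their assumptions (Remark
\ref{rem:counter}). We prove it under a bound on the initial slope, and we give a
uniqueness class that works for every initial profile. Everything else in the three
theorems is proved in full generality.

Section 2 states the results. Section 3 derives them from one proposition, which is
proved in Section 4.

We write $\R_+=[0,\infty)$ and $\R_+^\circ=(0,\infty)$. A prime is a derivative in
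space, and $\lan\cdot,\cdot\ran$ is the $L^2$ pairing. The letters $C$ and $D$
denote spaces of continuous and of c\`adl\`ag functions, with the locally uniform
and the Skorohod topology, and $C_0$ indicates compact support. The space $L^2_r$
has the norm $(\int f^2e^{-2r|v|}dv)^{1/2}$, and $L^2_e=\cap_{r>0}L^2_r$. The time
$T>0$ is arbitrary, $N$ is large, and constants $C$ do not depend on $N$.

\section{Main Results}

The state space consists of all partitions $p=(p_1\ge p_2\ge\cdots)$ in the U-case,
and of those with distinct nonzero parts in the RU-case. A part $p_i$ increases by
one at rate $\e N^2$ and decreases by one at rate $N^2$, whenever the result is in
the state space. The parameter $\e=\e(N)$ is tuned so that the equilibrium mean
size is $N^2$. All we need about it is \cite[Lemmas 3.1 and 3.2]{FS}:
\begin{equation}\label{eq:eps}
\e=1-\frac{\ga}{N}+O\Bigl(\frac{\log N}{N^2}\Bigr),\qquad
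\ga=\begin{cases}\a=\pi/\sqrt6&\text{(U-case)},\\
\b=\pi/\sqrt{12}&\text{(RU-case)}.\end{cases}
\end{equation}
The scaled height $N^{-1}\#\{i;\,p_i(t)>Nu\}$ is denoted by $\tilde\psi^N_U(t,u)$
or $\tilde\psi^N_R(t,u)$. Let
\begin{align*}
X_U&=\{\psi\in C^1(\R_+^\circ);\ \psi'<0,\ \psi(0+)=\infty,\ \psi(\infty)=0\},\\
X_R&=\{\psi\in C^1(\R_+);\ -1\le\psi'\le0,\ \psi'(0)=-\tfrac12,\ \psi(\infty)=0\}.
\end{align*}
Fix an initial profile $\psi_0$ in $X_U$ or $X_R$. By \cite[Theorems 2.1 and
2.2]{FS}, the hydrodynamic equations
\begin{equation}\label{eq:hydro}
\partial_t\psi_U=\Bigl(\frac{\psi_U'}{1-\psi_U'}\Bigr)'
+\a\frac{\psi_U'}{1-\psi_U'},\qquad
\partial_t\psi_R=\psi_R''+\b\psi_R'(1+\psi_R')
\end{equation}
have unique solutions in these classes starting from $\psi_0$. Put
$\rho_U=-\psi_U'$ and $\rho_R=-\psi_R'$.

In the U-case, turn the boundary of the scaled diagram, continued along the two
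axes, counterclockwise by $45$ degrees. It becomes the graph of a function
$\check\psi_U^N(t,\cdot)$ on $\R$. In the same way $\psi_U$ gives $\check\psi_U$,
and we define $\rho$ by $\check\psi_U'(t,v)=1-2\rho(t,\sqrt2v)$. The fluctuation
fields are
\[
\check\Psi_U^N=\sqrt N(\check\psi_U^N-\check\psi_U),\qquad
\Psi_U^N=\sqrt N(\tilde\psi_U^N-\psi_U),\qquad
\Psi_R^N=\sqrt N(\tilde\psi_R^N-\psi_R).
\]

\begin{assum}\label{ass}
Let $F^N=\check\Psi_U^N(0,\cdot)$ in the U-case and $F^N=\Psi_R^N(0,\cdot)$ in the
RU-case. Then $F^N$ converges weakly in $C(\R)$, respectively $D(\R_+)$, to a
continuous random function, and $\sup_{N,v}E[F^N(v)^2]<\infty$.
\end{assum}

This is implied by Assumptions 1 and 2 of \cite{FSSX}. Their exponential moments,
higher moments and H\"older bounds are not needed. In the SPDEs below, the initial
value is the weak limit of the initial fields, and $\dot W$ is a space-time white
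noise independent of it.

\begin{thm}[U-case under rotation]\label{thm:rot}
Under Assumption \ref{ass}, $\check\Psi_U^N$ converges weakly in $D([0,T],C(\R))$
to the unique solution $\check\Psi_U\in C([0,T],C(\R))\cap C([0,T],L^2_e(\R))$ of
\begin{equation}\label{eq:spde-rot}
\partial_t\check\Psi_U=\tfrac12\check\Psi_U''
+\tfrac{\a}{\sqrt2}(1-2\rho)\check\Psi_U'+2^{3/4}\sqrt{\rho(1-\rho)}\,\dot W,
\end{equation}
where $\rho$ is evaluated at $(t,\sqrt2v)$.
\end{thm}

By a solution of $\partial_t\Psi=A_t\Psi+\sigma\dot W$ we mean an adapted, jointly
continuous process such that, for every test function $f\in C_0^{1,2}$, almost
surely
\begin{equation}\label{eq:weak}
\lan\Psi_t,f_t\ran=\lan\Psi_0,f_0\ran
+\int_0^t\lan\Psi_s,\partial_sf_s+A_s^*f_s\ran ds
+\int_0^t\!\!\int f\sigma\,W(dsdv).
\end{equation}
Here $A_s^*$ is the formal adjoint. A Neumann condition at $0$ means that only test
functions with $f'(s,0)=0$ are used.

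For $r>0$, let $g_r$ be a smooth positive function on $\R_+^\circ$, equal to
$u^{1+2r/\a}$ for $u\le1$ and to $e^{-2ru}$ for $u\ge2$. Set
$\tilde L^2_r=L^2(g_r\,du)$ and $\tilde L^2_e=\cap_{r>0}\tilde L^2_r$.

\begin{thm}[U-case]\label{thm:U}
Under Assumption \ref{ass}, $\Psi_U^N$ converges weakly in
$D([0,T],D(\R_+^\circ))$ to a solution $\Psi_U\in C([0,T],C(\R_+^\circ))$ of
\begin{equation}\label{eq:spde-U}
\partial_t\Psi_U=\Bigl(\frac{\Psi_U'}{(1+\rho_U)^2}\Bigr)'
+\a\frac{\Psi_U'}{(1+\rho_U)^2}+\sqrt{\frac{2\rho_U}{1+\rho_U}}\,\dot W.
\end{equation}
It is the unique solution such that almost surely
\begin{equation}\label{eq:class}
\sup_{t\le T}\int_0^\infty\Psi_U(t,u)^2\,
\frac{e^{-2r|u-\psi_U(t,u)|}}{1+\rho_U(t,u)}\,du<\infty
\quad\text{for all }r>0.
\end{equation}
If $\rho_U(0,u)\le C(1+1/u)$, then also $\Psi_U\in C([0,T],\tilde L^2_e)$.
\end{thm}

The last condition holds for the Vershik curve, for which
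$\rho_U=(e^{\a u}-1)^{-1}$, and for all profiles in \cite[Proposition 3.11]{FSSX}.

\begin{thm}[RU-case]\label{thm:R}
Under Assumption \ref{ass}, $\Psi_R^N$ converges weakly in $D([0,T],D(\R_+))$ to
the unique solution $\Psi_R\in C([0,T],C(\R_+))\cap C([0,T],L^2_e(\R_+))$ of
\begin{equation}\label{eq:spde-R}
\partial_t\Psi_R=\Psi_R''+\b(1-2\rho_R)\Psi_R'
+\sqrt{2\rho_R(1-\rho_R)}\,\dot W,\qquad \Psi_R'(t,0)=0.
\end{equation}
\end{thm}

\section{Proof of Theorems \ref{thm:rot}, \ref{thm:U} and \ref{thm:R}}

We write $F^N\approx G^N$ if $F^N-G^N\to0$ in probability, uniformly on compact
sets of space-time. We write $F^N\Rightarrow F$ if $F^N\approx G^N$ for some
continuous fields $G^N$ that converge weakly to $F$ in the locally uniform
topology. This implies weak convergence in the Skorohod spaces above.

\subsection{A Common Height Function}

Define $h_t=h^N_t$ on the lattice $\Z/N$ by
\[
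h_t(x)=\sqrt2\,\check\psi_U^N(t,x/\sqrt2)\quad\text{(U-case)},\qquad
h_t(x)=|x|+2\tilde\psi_R^N(t,|x|)\quad\text{(RU-case)},
\]
and interpolate linearly. Then $h_t$ has slopes $\pm1$, and $h_t(v)=|v|$ for large
$|v|$. In both cases the dynamics is the same: \emph{a local minimum rises by $2/N$
at rate $\e N^2$, and a local maximum falls by $2/N$ at rate $N^2$.} The only
difference is that in the RU-case the flips at $x$ and $-x$ are one event. Note
that in this case $0$ is a local minimum if no part equals $1$, and a local maximum
otherwise. So the flips at $0$ are exactly the creation and the removal of a part
equal to $1$.

The macroscopic counterpart $H_0$ of $h_0$ is given by
\begin{equation}\label{eq:H0}
H_0(u-\psi_0(u))=u+\psi_0(u)\quad\text{(U-case)},\qquad
H_0(v)=|v|+2\psi_0(|v|)\quad\text{(RU-case)}.
\end{equation}
It is $C^1$, with $|H_0'|\le1$, $H_0\ge|v|$ and $H_0-|v|\to0$ as $|v|\to\infty$.
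Let $S_t$ be the semigroup of $\A=\partial_v^2-\ga^2/4$, that is, convolution with
$\p_t(v)=(4\pi t)^{-1/2}e^{-v^2/4t-\ga^2t/4}$. By scaling, for fixed $a\ge0$ and
$0<t\le T$,
\begin{equation}\label{eq:heat}
\int_\R|\partial_v^j\p_t(v-y)|\,e^{a|y|}dy\le Ct^{-j/2}e^{a|v|},\qquad j=0,1,2.
\end{equation}
Set
\[
\om_t=S_te^{\ga H_0/2},\qquad H_t=\frac2\ga\log\om_t,\qquad \rho=\frac{1-H'}2 .
\]
The operator $S_t$ is positive, commutes with $\partial_v$ and fixes
$e^{\pm\ga v/2}$. Together with \eqref{eq:heat} this gives
\begin{equation}\label{eq:om}
e^{\ga|v|/2}\le\om_t\le Ce^{\ga|v|/2},\qquad 0\le\rho\le1,\qquad
|\partial_tH|+|H''|\le Ct^{-1/2}.
\end{equation}
The function $\rho$ is continuous on $[0,T]\times\R$, and $0<\rho<1$ in the U-case.
Dominated convergence gives $H_t-|v|\to0$ as $|v|\to\infty$. For $t>0$ the function
$H$ is smooth, and
\begin{equation}\label{eq:H}
\partial_tH=H''-2\ga\rho(1-\rho).
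\end{equation}
Thus the relations \eqref{eq:H0}, applied to $H_t$, define functions in $X_U$ and
$X_R$, which solve \eqref{eq:hydro} by the chain rule. They are therefore $\psi_U$
and $\psi_R$. In particular $\rho$ is the function of Section 2 in the U-case, and
it equals $\rho_R$ on $\R_+$ in the RU-case.

Let $I=\R$ in the U-case and $I=\R_+$ in the RU-case, and put
\[
Y^N=\tfrac12\sqrt N\,(h^N-H).
\]
Then
\begin{equation}\label{eq:dict}
\check\Psi_U^N(t,v)=\sqrt2\,Y^N(t,\sqrt2v),\qquad
|\Psi_R^N(t,u)-Y^N(t,u)|\le N^{-1/2}.
\end{equation}
So Assumption \ref{ass} says that $Y_0^N$ converges weakly in $C(\R)$ to some
$Y_0$, and that $\sup_{N,v}E[Y_0^N(v)^2]<\infty$. By Fatou's lemma,
$\sup_vE[Y_0(v)^2]<\infty$.

\begin{prop}\label{prop:main}
Under Assumption \ref{ass}, $Y^N\Rightarrow Y$, where $Y$ is a solution on $I$ of
\begin{equation}\label{eq:spde-Y}
\partial_tY=Y''+\ga(1-2\rho)Y'+\sqrt{2\rho(1-\rho)}\,\dot W
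\end{equation}
starting from $Y_0$, with the Neumann condition in the RU-case. It is the unique
solution with $\sup_{t\le T}|Y_t|_{L^2_r}<\infty$ almost surely for all $r>0$.
\end{prop}

\begin{rem}\label{rem:two}
(1) A jointly continuous function that is bounded on $[0,T]$ in every $L^2_r$
belongs to $C([0,T],L^2_e)$. Indeed, the bound in $L^2_{r/2}$ makes its tails
uniformly small in $L^2_r$. The same holds for $\tilde L^2_e$.

(2) By \eqref{eq:om}, the coefficients of $A_s^*$ are locally $O(s^{-1/2})$ in all
our equations. Hence \eqref{eq:weak} is equivalent to the same identity between the
times $t_0$ and $t$, for all $t_0>0$. When changing test functions, we may
therefore treat $H$ as smooth.
\end{rem}

\begin{proof}[Proof of Theorems \ref{thm:rot} and \ref{thm:R}]
Combine Proposition \ref{prop:main}, \eqref{eq:dict} and Remark \ref{rem:two}-(1).
For \eqref{eq:spde-rot}, note that $2^{1/4}\dot W(t,\sqrt2v)$ is again a white
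noise.
\end{proof}

\subsection{Proof of Theorem \ref{thm:U}}

Let $\zeta_t(v)=(H_t(v)+v)/2$ and $\zeta_t^N(v)=(h_t(v)+v)/2$. The map $\zeta_t$ is
an increasing bijection from $\R$ to $\R_+^\circ$, with inverse
$u\mapsto u-\psi_U(t,u)$, and
\begin{equation}\label{eq:zeta}
\zeta_t'(v)=1-\rho(t,v)=\frac1{1+\rho_U(t,u)}\qquad\text{for }u=\zeta_t(v).
\end{equation}

\emph{Convergence.} Given $(t,u)$, put $v=u-\psi_U(t,u)$ and
$v^N=u-\tilde\psi_U^N(t,u)$. The point $(u,\tilde\psi_U^N(t,u))$ lies on the
boundary of the diagram, so $\zeta_t^N(v^N)=u=\zeta_t(v)$. Since $\zeta_t^N$ is
monotone, $\zeta^N\approx\zeta$, and $\zeta'$ is continuous and positive, we have
$v^N\approx v$ as functions of $(t,u)$. Moreover
\[
\zeta_t(v)-\zeta_t(v^N)=\zeta_t^N(v^N)-\zeta_t(v^N)=N^{-1/2}Y^N(t,v^N).
\]
By the mean value theorem,
$\Psi_U^N(t,u)=\sqrt N(v-v^N)=Y^N(t,v^N)/\zeta_t'(v^*)$ for some $v^*$ between $v$
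and $v^N$. Proposition \ref{prop:main} now gives $\Psi_U^N\Rightarrow\Psi_U$, where
\begin{equation}\label{eq:PsiU}
\Psi_U(t,u)=(1+\rho_U(t,u))\,Y(t,\zeta_t^{-1}(u)).
\end{equation}

\emph{The equation.} For a test function $f$ on $\R_+^\circ$ let
$\phi_s=f_s\circ\zeta_s$. Then $\lan\Psi_U(s),f_s\ran=\lan Y_s,\phi_s\ran$. From
$\partial_s\zeta=\zeta''-\a\zeta'(1-\zeta')$ and $1-2\rho=2\zeta'-1$ we get
\[
\partial_s\phi+\phi''-\a((1-2\rho)\phi)'
=\partial_sf+(\zeta')^2(f''-\a f')+2\zeta''(f'-\a f),
\]
where $f$ and its derivatives are evaluated at $(s,\zeta_s(v))$. By
\eqref{eq:zeta}, the right-hand side is the value of
$\partial_sf+\bigl((f'-\a f)/(1+\rho_U)^2\bigr)'$ at that point. Next,
$g\mapsto(g\circ\zeta_s)\sqrt{\zeta_s'}$ is unitary from $L^2(\R_+^\circ)$ to
$L^2(\R)$. It thus turns $W$ into a white noise on $[0,T]\times\R_+^\circ$, and it
maps $f\sqrt{2\rho_U/(1+\rho_U)}$ to $\phi\sqrt{2\rho(1-\rho)}$. So
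\eqref{eq:PsiU} is a bijection between the solutions of \eqref{eq:spde-Y} and those
of \eqref{eq:spde-U}. The integral in \eqref{eq:class} equals $|Y_t|^2_{L^2_r}$,
and uniqueness follows.

\emph{The space $\tilde L^2_e$.} The function $w_t=e^{\a\zeta_t}-1$ is the
convolution of $w_0$ with the probability density $e^{\a v/2}\p_t(v)$, and
\[
\frac{w_t'(v)}{w_t(v)}=\frac{\a}{(1+\rho_U(t,u))(1-e^{-\a u})}
\qquad\text{for }u=\zeta_t(v).
\]
If $\rho_U(0,u)\le C(1+1/u)$, then $w_0'\ge cw_0$ for some $c>0$, and hence
$w_t'\ge cw_t$ for all $t$. This gives $1+\rho_U(t,u)\le C(1+1/u)$, and also
$\a\zeta_t(v)\le w_t(v)\le Ce^{cv}$ for $v\le0$. Since $\zeta_t(v)\ge v$ and
$(1+1/u)g_r(u)\le C\min(u^{2r/\a},e^{-2ru})$, we obtain
\[
|\Psi_U(t)|^2_{\tilde L^2_r}
=\int_\R Y(t,v)^2\,\frac{g_r(\zeta_t(v))}{\zeta_t'(v)}\,dv
\le C|Y_t|^2_{L^2_{r'}},\qquad r'=r\min(1,c/\a).
\]
Remark \ref{rem:two}-(1) completes the proof. \qed

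\begin{rem}\label{rem:counter}
The last assertion fails for general $\psi_0\in X_U$. Take $\psi_0(u)=1/u$, so that
$H_0(v)=\sqrt{v^2+4}$. Let $\chi\in C_0^\infty(\R)$ be even and nonincreasing on
$\R_+$, with $\chi(0)=1$. The function $H_0(v)+2N^{-1/2}\chi(v/N)$ is
$1$-Lipschitz. Rounding it down at each $x\in\Z/N$ to a value in $|x|+2\Z/N$
defines a diagram with $Y_0^N(v)=\chi(v/N)+O(N^{-1/2})$, uniformly in $v$. These
deterministic data satisfy all of Assumption 1 in \cite{FSSX}, and $Y_0\equiv1$. By
\eqref{eq:PsiU}, $\Psi_U(0,u)=1+u^{-2}$, which is not in $\tilde L^2_r$ for
$r\le\a$.
\end{rem}

\section{Proof of Proposition \ref{prop:main}}

We may assume that $T\in\N$. Let $L$ be the generator, and let $c_t^+(x)$ and
$c_t^-(x)$ be the indicators that $x\in\Z/N$ is a local minimum and a local maximum
of $h_t$. Write
\[
(f,g)_N=\frac1N\sum_{x\in\Z/N}f(x)g(x),\qquad
\De_Nf(v)=N^2\bigl\{f(v+\tfrac1N)+f(v-\tfrac1N)-2f(v)\bigr\}.
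\]
We use Kolmogorov's criterion in the following form \cite[Section 1.4]{K}. Suppose
that a random field $F$ on $[0,T]\times[a,b]$ vanishes at $t=0$ and satisfies
$\|F(z)-F(z')\|_{L^n}\le B|z-z'|^{1/8}$ for some $n>16$. Then it has a continuous
version with $\|\sup|F|\|_{L^n}\le CB$, where $C$ depends only on $n$, $T$ and
$b-a$. A family of such fields with the same $B$ is tight.

\subsection{A Uniform Estimate}

On the lattice, $\De_Nh=2N(c^+-c^-)$ and
\[
Lh=2N(\e c^+-c^-)=\De_Nh-2N(1-\e)c^+ .
\]
Hence, for $f\in C_0^\infty([0,T]\times\R)$,
\begin{equation}\label{eq:dynkin}
\begin{split}
(h_t,f_t)_N={}&(h_0,f_0)_N+\int_0^t(h_s,\partial_sf_s+\De_Nf_s)_N\,ds\\
&-2N(1-\e)\int_0^t(c_s^+,f_s)_N\,ds+M_t .
\end{split}
\end{equation}
The martingale $M$ has jumps of size $O(N^{-2})$ at total rate $O(N^3)$. By Doob's
inequality, $E[\sup_{t\le T}M_t^2]=O(1/N)$.

\begin{lem}\label{lem:tau}
For some constant $K$, the stopping time $\tau=\inf\{t\ge0;\,h_t(0)>K\}$ satisfies
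$P(\tau\le T)\to0$.
\end{lem}

\begin{proof}
Take $f\ge0$ independent of time, supported in $[-1,1]$, with $\int f=1$. Since
$h_s$ is $1$-Lipschitz, summation by parts gives $|(h_s,\De_Nf)_N|\le C$. The term
with $c^+$ in \eqref{eq:dynkin} is nonpositive. Therefore, for $t\le T$,
\[
(h_t(0)-1)(1,f)_N\le(h_t,f)_N\le(h_0,f)_N+CT+\sup_{s\le T}|M_s|.
\]
The right-hand side converges in probability to a constant, and $(1,f)_N\to1$.
\end{proof}

\subsection{The Hopf-Cole Transformed Process}

Put $Z_t(x)=\e^{-Nh_t(x)/2}$ for $x\in\Z/N$, interpolate linearly, and let
$\Phi^N=\sqrt N(Z-\om)$. By \eqref{eq:eps},
\begin{equation}\label{eq:log}
\sqrt N\log\frac Z\om=\sqrt N\log\Bigl(1+\frac{\Phi^N}{\sqrt N\om}\Bigr)
=\ga Y^N+O\Bigl((1+h)\frac{\log N}{\sqrt N}\Bigr).
\end{equation}
For $t<\tau$ we have $h_t(v)\le K+|v|$, and so
\begin{equation}\label{eq:Z}
|Z_t(v)|+|Z_t'(v)|\le Ce^{\ga|v|}.
\end{equation}
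A flip at $x$ multiplies $Z(x)$ by $\e^{\mp1}$, so that $LZ=N^2(1-\e)(c^+-c^-)Z$ on
the lattice. Checking a minimum, a maximum and a slope in turn gives G\"artner's
identity
\begin{equation}\label{eq:gartner}
LZ=\sqrt\e\,\De_NZ-\kappa_NZ,\qquad
\kappa_N=N^2(1-\sqrt\e)^2=\frac{\ga^2}4+O\Bigl(\frac{\log N}N\Bigr).
\end{equation}
It holds on all of $\R$, because interpolation commutes with $\De_N$.

For a deterministic function $f$ on $[0,T]\times\R$, set
\[
\|f\|_a^2=\int_0^T\!\!\int_\R f^2e^{2a|y|}dyds,\qquad
[f]=\sup_{s\le T}\int_\R|f_s|e^{\ga|y|}dy.
\]
When $\|f\|_\ga+[f]<\infty$, define the martingale integral
\[
m^N(f)=\sqrt N\Bigl\{\sum_{0<s\le T\wedge\tau}\lan f_s,Z_s-Z_{s-}\ran
-\int_0^{T\wedge\tau}\lan f_s,LZ_s\ran ds\Bigr\}.
\]
For $z=(t,v)$ let $k_z(s,y)=1_{\{s<t\}}\p_{t-s}(v-y)$, and put
\[
U^N(z)=S_t\Phi_0^N(v),\qquad X^N(z)=m^N(k_z).
\]

\begin{lem}\label{lem:duhamel}
For each $z=(t,v)$, almost surely on $\{\tau>T\}$,
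\[
|\Phi^N(z)-U^N(z)-X^N(z)|\le Ce^{\ga|v|}N^{-1/2}\log N .
\]
\end{lem}

\begin{proof}
Between jumps, $s\mapsto S_{t-s}Z_s(v)$ has the derivative $-\A S_{t-s}Z_s(v)$.
Almost surely there is no jump at time $t$. Since $\om_t=S_t\om_0$, we find
\[
\Phi^N(z)-U^N(z)-X^N(z)=\sqrt N\int_0^t(S_{t-s}LZ_s-\A S_{t-s}Z_s)(v)\,ds .
\]
The probability density $\La(y)=N(1-N|y|)^+$ satisfies $\De_NZ=(\La*Z)''$. So by
\eqref{eq:gartner} the integrand equals
\[
\p_{t-s}''*B_s+(\ga^2/4-\kappa_N)\,\p_{t-s}*Z_s,\qquad
B_s=\sqrt\e\,\La*Z_s-Z_s .
\]
The second term is $O(e^{\ga|v|}N^{-1}\log N)$. By \eqref{eq:Z},
$|B_s(y)|\le CN^{-1}e^{\ga|y|}$ and $|B_s'(y)|\le Ce^{\ga|y|}$. Applying
\eqref{eq:heat} to both sides of $\p_r''*B_s=\p_r'*B_s'$ yields
\[
|\p_r''*B_s(v)|\le Ce^{\ga|v|}\min(N^{-1}r^{-1},r^{-1/2}).
\]
The integral of this minimum over $r\in(0,T]$ is $O(N^{-1}\log N)$.
\end{proof}

\begin{lem}\label{lem:initial}
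$U^N$ converges weakly in $C([0,T]\times\R)$ to $U(t,v)=S_t(\ga\om_0Y_0)(v)$.
\end{lem}

\begin{proof}
By \eqref{eq:log}, $\Phi_0^N$ converges weakly in $C(\R)$ to $\ga\om_0Y_0$. On
$\{h_0(0)\le K\}$, whose probability tends to one, \eqref{eq:log} and the mean
value theorem give
\[
|\Phi_0^N(y)|\le Ce^{\ga|y|}(|Y_0^N(y)|+1+|y|).
\]
Let $0\le\chi_R\le1$ be a cutoff in $C_0(\R)$ equal to $1$ on $[-R,R]$. The map
$F\mapsto S_\cdot(\chi_RF)$ is continuous from $C(\R)$ to $C([0,T]\times\R)$. For
$(t,v)$ in a compact set and $R$ large, the Gaussian decay of $\p_t$ gives, on the
same event,
\[
|S_t((1-\chi_R)\Phi_0^N)(v)|\le C\int_{|y|>R}e^{-|y|}(|Y_0^N(y)|+1+|y|)\,dy .
\]
The mean of the right-hand side tends to $0$ as $R\to\infty$, uniformly in $N$. The
same bound holds for the limit, and the lemma follows.
\end{proof}

\subsection{Tightness}

Let $f^\sharp=f$ in the U-case and $f^\sharp(s,y)=f(s,y)+f(s,-y)$ in the RU-case.
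Since $\lan f_s,Z\ran=(\La*f_s,Z)_N$, a flip at $x\in I\cap\Z/N$ at time $s$
contributes to $m^N(f)$ the jump
\[
J_s^\pm(x)=N^{-1/2}(\e^{\mp1}-1)\,Z_{s-}(x)\,(\La*f_s^\sharp)(x),
\]
which has to be halved for $x=0$ in the RU-case. These jumps occur at the rates
$\lambda^+=\e N^2c^+$ and $\lambda^-=N^2c^-$, and $m^N(f)$ is their compensated
sum. We use \eqref{eq:Z}, the bound $\La\le N$, and Jensen's inequality
$(\La*f)^2\le\La*f^2$ together with $(\La(\cdot-y),1)_N=1$. They give, up to time
$\tau$, the deterministic bounds
\begin{equation}\label{eq:JV}
|J^\pm|\le CN^{-1/2}[f],\qquad
V:=\int_0^{T\wedge\tau}\sum_{x,\pm}\lambda^\pm(J^\pm)^2ds\le C\|f\|_\ga^2 .
\end{equation}
For $\theta\in\mathbb{C}$, the random variable
\begin{equation}\label{eq:exp}
\mathcal{E}(\theta)=e^{\theta m^N(f)-Q(\theta)},\qquad
Q(\theta)=\int_0^{T\wedge\tau}\sum_{x,\pm}\lambda^\pm
\bigl(e^{\theta J^\pm}-1-\theta J^\pm\bigr)ds,
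\end{equation}
is the terminal value of the usual exponential local martingale, which starts
from $1$.

\begin{lem}\label{lem:moment}
For every $n\ge1$, $\|m^N(f)\|_{L^n}\le C_n(\|f\|_\ga+N^{-1/2}[f])$.
\end{lem}

\begin{proof}
Take $\theta=\pm(\|f\|_\ga+N^{-1/2}[f])^{-1}$. By \eqref{eq:JV},
$|\theta J^\pm|\le C$, and so $Q(\theta)\le C\theta^2V\le C$. A positive local
martingale is a supermartingale, so $E[\mathcal{E}(\theta)]\le1$. Hence
$E[e^{|\theta m^N(f)|}]\le C$.
\end{proof}

\begin{lem}\label{lem:kernel}
For fixed $a\ge0$ and $z=(t,v)$, $z'=(t',v')$ in $[0,T]\times\R$,
\[
\|k_z-k_{z'}\|_a\le Ce^{a\max(|v|,|v'|)}|z-z'|^{1/8}.
\]
\end{lem}

\begin{proof}
Let $\delta=|z-z'|$ and $\mu=\xi^2+\ga^2/4$. Extend the time integral to all
$s\in\R$. Plancherel's theorem then gives
\[
\|k_z-k_{z'}\|_0^2\le\frac1{2\pi}\int_\R
\frac{1-e^{-|t-t'|\mu}\cos(\xi(v-v'))}{\mu}\,d\xi
\le C\int_\R\min(\mu^{-1},\delta)\,d\xi\le C\delta^{1/2}.
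\]
By \eqref{eq:heat} and $\p_t\le t^{-1/2}$, we have $\|k_z\|_{2a}\le Ce^{2a|v|}$.
Now use Schwarz's inequality $\|f\|_a^2\le\|f\|_0\|f\|_{2a}$.
\end{proof}

Let $\hat X^N$ be the field that equals $X^N$ on the grid $N^{-2}\Z^2$ and is
bilinear on each cell of this grid.

\begin{lem}\label{lem:tight}
The fields $\hat X^N$ are tight in $C([0,T]\times\R)$, and
$\hat X^N(z)-X^N(z)\to0$ in $L^2$ for each $z$. Moreover,
$\Phi^N\approx U^N+\hat X^N$. In particular, $Z\approx\om$ and $h\approx H$.
\end{lem}

\begin{proof}
We work on a fixed rectangle $[0,T]\times[-R,R]$, on which $[k_z]\le C$. Lemmas
\ref{lem:moment} and \ref{lem:kernel} give
\[
\|X^N(z)-X^N(z')\|_{L^n}\le C(|z-z'|^{1/8}+N^{-1/2}).
\]
For distinct grid points the first term dominates. Inside a cell, the increment of
$\hat X^N$ has $L^n$ norm at most $CN^2|z-z'|N^{-1/4}\le C|z-z'|^{1/8}$. By the
triangle inequality, $\|\hat X^N(z)-\hat X^N(z')\|_{L^n}\le C|z-z'|^{1/8}$ for all
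$z,z'$. Kolmogorov's criterion gives the tightness, and comparison at a nearest
grid point gives the second claim.

By Lemmas \ref{lem:tau} and \ref{lem:duhamel}, $\Phi^N-U^N-\hat X^N$ tends to $0$
in probability, uniformly on the grid. It remains to see that the largest
oscillation over a cell tends to $0$. For $U^N+\hat X^N$ this follows from
tightness. For $\sqrt N\om$ the oscillation is $O(N^{-1/2})$ by \eqref{eq:om}.
Finally, consider $\sqrt NZ$. The number of flips at one site in a time interval of
length $N^{-2}$ is dominated by a Poisson variable with mean $1$. It exceeds
$N^{1/4}$ with probability at most $e^{2-N^{1/4}}$, and there are $O(N^3)$ pairs of
a site and an interval. So with probability tending to one, none of these numbers
exceeds $N^{1/4}$ and $\tau>T$. In that case each flip changes $Z$ by $O(1/N)$, and
by \eqref{eq:Z} the oscillation of $\sqrt NZ$ over each cell is $O(N^{-1/4})$.

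Thus $\Phi^N$ is locally bounded in probability. This gives $Z\approx\om$, and
taking logarithms gives $h\approx H$.
\end{proof}

\subsection{The Density of Corners and the Gaussian Limit}

Now that $h\approx H$ is known, we read \eqref{eq:dynkin} as an equation for $c^+$.

\begin{lem}\label{lem:corner}
For every $g\in C_0([0,T]\times\R)$, in probability,
\[
\int_0^T(c_s^\pm,g_s)_N\,ds\longrightarrow
\int_0^T\!\!\int_\R\rho(1-\rho)g\,dvds .
\]
\end{lem}

\begin{proof}
Since $0\le c^\pm\le1$, we may assume that $g\in C_0^\infty((0,T)\times\R)$. By
\eqref{eq:dynkin} at $t=T$, and then by \eqref{eq:H},
\[
2N(1-\e)\int_0^T(c_s^+,g_s)_N\,ds\longrightarrow
\iint H(\partial_sg+g'')=2\ga\iint\rho(1-\rho)g .
\]
As $N(1-\e)\to\ga>0$, this is the claim for $c^+$. For $c^-$, use
$(c^+-c^-,g)_N=(h,\De_Ng)_N/2N=O(1/N)$.
\end{proof}

Let $W$ be a white noise on $[0,T]\times I$, independent of $Y_0$, and set
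\[
m(f)=\int_0^T\!\!\int_If^\sharp\,\ga\om\sqrt{2\rho(1-\rho)}\,W(dsdy).
\]
This is a centered Gaussian variable, and $\|m(f)\|_{L^2}\le C\|f\|_{\ga/2}$ by
\eqref{eq:om}.

\begin{lem}\label{lem:clt}
Let $\|f\|_\ga+[f]<\infty$, and let $G_N$ be functions of the initial state with
$|G_N|\le1$. Then
\[
E[G_Ne^{im^N(f)}]-E[G_N]\,E[e^{im(f)}]\longrightarrow0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:moment}, $\limsup_N\|m^N(f-g)\|_{L^2}\le C\|f-g\|_\ga$ for
$g\in C_0([0,T]\times\R)$, and the same bound holds for $m$. So we may assume that
$f\in C_0([0,T]\times\R)$. We have $N(\e^{\mp1}-1)\to\pm\ga$, $Z\approx\om$ and
$P(\tau>T)\to1$. Hence Lemma \ref{lem:corner} gives, in probability,
\[
V\longrightarrow\int_0^T\!\!\int_I\ga^2\om^2\,2\rho(1-\rho)(f^\sharp)^2\,dyds
=E[m(f)^2]=:\sigma^2 .
\]
In the RU-case we used here that the summand in $V$ is even in $x$, and that the
site $0$ contributes $O(1/N)$.

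Take $\theta=i$ in \eqref{eq:exp}. By \eqref{eq:JV}, $|Q(i)|\le V/2\le C$ and
$Q(i)=-V/2+O(N^{-1/2})$. The local martingale is therefore bounded, so that
$E[G_N\mathcal{E}(i)]=E[G_N]$. Also
$e^{im^N(f)}-e^{-\sigma^2/2}\mathcal{E}(i)
=(e^{Q(i)}-e^{-\sigma^2/2})\mathcal{E}(i)$ tends to $0$ in $L^1$.
\end{proof}

Apply this lemma to $f=\sum_ja_jk_{z_j}$ and $G_N=\exp\{i\sum_ja_jU^N(z_j)\}$, for
finitely many real $a_j$ and points $z_j$. With Lemmas \ref{lem:initial} and
\ref{lem:tight}, it shows that the finite-dimensional distributions of the tight
sequence $U^N+\hat X^N$ converge to those of
\begin{equation}\label{eq:mild}
\Phi(z)=U(z)+m(k_z).
\end{equation}
Thus $\Phi^N\Rightarrow\Phi$, and \eqref{eq:log} gives
\[
Y^N\Rightarrow Y:=\frac{\Phi}{\ga\om}.
\]

\subsection{Derivation of the SPDE \eqref{eq:spde-Y}}

\emph{The equation.} By the stochastic Fubini theorem \cite[Theorem 2.6]{W}, the
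mild formula \eqref{eq:mild} implies that, for $\phi\in C_0^{1,2}([0,T]\times\R)$,
\begin{equation}\label{eq:weakPhi}
\lan\Phi_t,\phi_t\ran=\lan\Phi_0,\phi_0\ran
+\int_0^t\lan\Phi_s,\partial_s\phi_s+\A\phi_s\ran ds+m(1_{[0,t]}\phi).
\end{equation}
Substitute $\phi=f/(\ga\om)$, recalling Remark \ref{rem:two}-(2). From
$\partial_s\om=\A\om$ and $2\om'/\om=\ga(1-2\rho)$ we get
\[
\ga\om\,(\partial_s\phi+\A\phi)=\partial_sf+f''-\ga((1-2\rho)f)',
\]
and the noise term becomes $\int_0^t\int_If^\sharp\sqrt{2\rho(1-\rho)}\,W(dsdy)$.
In the U-case this is \eqref{eq:weak} for the SPDE \eqref{eq:spde-Y}. In the
RU-case, $Y$ and $\om$ are even and $1-2\rho$ is odd. The identity is then trivial
for odd $f$, and for even $f$ it is twice the identity \eqref{eq:weak} on $\R_+$.
The restrictions of even test functions to $\R_+$ are exactly the test functions
with $f'(s,0)=0$. In both cases, therefore, \eqref{eq:spde-Y} for $Y$ is equivalent
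to \eqref{eq:weakPhi} for $\ga\om Y$.

\emph{Growth.} By \eqref{eq:om},
\[
e^{-r|v|}\frac{|U(t,v)|}{\om_t(v)}\le
C\int_\R\p_t(v-y)e^{(r+\ga/2)|v-y|}\,|Y_0(y)|e^{-r|y|}dy .
\]
Young's inequality gives $\sup_{t\le T}|U_t/\om_t|_{L^2_r}\le C|Y_0|_{L^2_r}$,
which is finite almost surely. For the Gaussian field $m(k_z)$, apply Lemma
\ref{lem:kernel} with $a=\ga/2$ and Kolmogorov's criterion on
$[0,T]\times[j,j+1]$. They bound the second moment of the supremum of $|m(k_z)|/\om$
over this rectangle, uniformly in $j\in\Z$. Summing with the weights $e^{-2r|j|}$,
we conclude that $\sup_{t\le T}|Y_t|_{L^2_r}<\infty$ almost surely, for every
$r>0$.

\emph{Uniqueness.} Consider two solutions in this class with the same initial value
and noise, extended evenly in the RU-case. Their difference, multiplied by $\om$,
vanishes at $t=0$ and satisfies \eqref{eq:weakPhi} without the noise term. Its
convolution in space with a function in $C_0^\infty(\R)$ is then a classical
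solution of $\partial_t\Theta=\A\Theta$, with $\Theta_0=0$ and
$|\Theta|\le Ce^{\ga|v|}$ for a random $C$. By Tychonoff's theorem
\cite[Chapter 7]{J}, a solution of the heat equation with zero initial value and at
most Gaussian growth vanishes. We apply this to $e^{\ga^2t/4}\Theta$, and find that
the two solutions coincide. This completes the proof of Proposition
\ref{prop:main}. \qed

\begin{thebibliography}{99}

\bibitem{BG} L. Bertini and G. Giacomin, \emph{Stochastic Burgers and KPZ equations
from particle systems}, Comm. Math. Phys. \textbf{183} (1997), 571--607.

\bibitem{DPS} A. De Masi, E. Presutti and E. Scacciatelli, \emph{The weakly
asymmetric simple exclusion process}, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{25} (1989), 1--38.

\bibitem{DG} P. Dittrich and J. G\"artner, \emph{A central limit theorem for the
weakly asymmetric simple exclusion process}, Math. Nachr. \textbf{151} (1991),
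75--93.

\bibitem{FS} T. Funaki and M. Sasada, \emph{Hydrodynamic limit for an evolutional
model of two-dimensional Young diagrams}, Comm. Math. Phys. \textbf{299} (2010),
335--363; arXiv:0909.5482.

\bibitem{FSSX} T. Funaki, M. Sasada, M. Sauer and B. Xie, \emph{Fluctuations in an
evolutional model of two-dimensional Young diagrams}, Stochastic Process. Appl.
\textbf{123} (2013), 1229--1275; arXiv:1112.2352. All statements about this paper
refer to the arXiv version.

\bibitem{G} J. G\"artner, \emph{Convergence towards Burgers' equation and
propagation of chaos for weakly asymmetric exclusion processes}, Stochastic
Process. Appl. \textbf{27} (1988), 233--260.

\bibitem{GLM} P. Gon\c{c}alves, C. Landim and A. Milan\'es, \emph{Nonequilibrium
fluctuations of one-dimensional boundary driven weakly asymmetric exclusion
processes}, Ann. Appl. Probab. \textbf{27} (2017), 140--177; arXiv:1504.05771.

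\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic
Processes}, 2nd ed., Springer, 2003.

\bibitem{J} F. John, \emph{Partial Differential Equations}, 4th ed., Springer,
1982.

\bibitem{K} H. Kunita, \emph{Stochastic Flows and Stochastic Differential
Equations}, Cambridge University Press, 1990.

\bibitem{L} C. Labb\'e, \emph{On the scaling limits of weakly asymmetric bridges},
Probab. Surv. \textbf{15} (2018), 156--242; arXiv:1609.05617.

\bibitem{V} W. Vervaat, \emph{Functional central limit theorems for processes with
positive drift and their inverses}, Z. Wahrsch. Verw. Gebiete \textbf{23} (1972),
245--253.

\bibitem{W} J. B. Walsh, \emph{An introduction to stochastic partial differential
equations}, Lecture Notes in Math. \textbf{1180}, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
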